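\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cOt}{\tilde{\mathcal{O}}}
\newcommand{\TG}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}

\title{A Short Proof of the Tradeoff for Planar Distance Oracles\\ with Failing Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of reporting exact distances in a weighted planar digraph after up to $k$ vertices fail. Charalampopoulos, Mozes and Tebeka gave a tradeoff that, for $k\le n/r$, stores about $(n/r)^k$ failure-free oracles. If these have query time $\mu(n)$, the stated query time is $\cO(k\sqrt r\,(\log^2 n+\mu(n)))$. We give a simpler construction with a short proof. It consults one failure-free oracle at both ends of the path, which removes their auxiliary data structure and the recursive algorithm that builds it.

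The space and preprocessing bounds are unchanged, and the query time is $\cO(\sqrt{kr}\,(\log^2 n+\mu(n)+k\log n))$. This is within their bound for every $k\le\log^2 n$, and so whenever the space bound is polynomial. For larger $k$ the last term, a cost that their analysis does not count, can exceed their bound.
\end{abstract}

\section{Introduction}

A \emph{distance oracle} stores a graph so that distances can be looked up quickly. When the graph models a network, some of its vertices may be out of service at the time of the lookup. A query then consists of two vertices $u,v$ and a set $X$ of at most $k$ \emph{failed} vertices, and asks for the $u$-to-$v$ distance in $G\setminus X$. This paper concerns the space needed to answer such queries exactly, within a given time, in planar digraphs.

\subsection{Related Work}

\paragraph{General Graphs.}
For weighted digraphs, $\cOt(n^2)$ space and $\cOt(1)$ query time suffice for one failure~\cite{DTCR} and for two~\cite{DP}.\footnote{Factors polylogarithmic in $n$ are suppressed in $\cOt(\cdot)$.} Duan and Ren~\cite{DR} handle any constant number of edge failures in undirected graphs with $\cO(n^4)$ space.

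\paragraph{Planar Graphs.}
Without failures, Fakcharoenphol and Rao~\cite{FR} obtained $\cOt(n)$ space and $\cOt(\sqrt n)$ query time. Almost linear space is now known to be compatible with polylogarithmic query time~\cite{CGMW,LP}, and Mozes and Prigan~\cite{MP} recently brought the construction time down to $n^{1+o(1)}$. For one failure, Baswana, Lath and Mehta~\cite{BLM} achieved query time $\cOt(q)$ with space $\cOt(n^2/q)$, for $q\le\sqrt n$.

The closest work to ours is that of Charalampopoulos, Mozes and Tebeka~\cite{CMT}. Their main theorem~\cite[Section~5]{CMT} starts from any failure-free planar oracle with size $\sigma(n)$, construction time $\tau(n)$ and query time $\mu(n)$. For integers $r\in[1,n]$ and $k\le n/r$, it provides an oracle for $k$ failures with
\begin{equation}\label{eq:cmt}
\text{size }\ \cOt\Big(\frac{n^k}{r^k}\sigma(n)\Big),\quad
\text{construction time }\ \cOt\Big(\frac{n^k}{r^k}\tau(n)\Big),\quad
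\text{query time }\ \cO\big(k\sqrt r\,(\log^2n+\mu(n))\big).
\end{equation}
We know of no other proof of this tradeoff.

\subsection{Our Results and Techniques}

Theorem~\ref{thm:main} gives the size and construction time in~\eqref{eq:cmt}, for the same $r$ and $k$, with query time
\begin{equation}\label{eq:ours}
\cO\big(\sqrt{kr}\,(\log^2 n+\mu(n)+k\log n)\big).
\end{equation}
The proof relies on recursive decompositions and FR-Dijkstra, two standard tools that~\cite{CMT} also takes as given. It invokes no lemma of~\cite{CMT}, but it keeps three ideas from there:
\begin{itemize}
\item storing a failure-free oracle for each choice of $k$ pieces of a division;
\item recording only paths that do not pass through boundary vertices, enforced by a large penalty;
\item splitting the pieces around the query vertices, which goes back to~\cite{FR}.
\end{itemize}

The simplification comes from treating $u$ and $v$ alike. In~\cite{CMT} the failure-free oracle serves only the end of the path. The start is handled by adding a piece containing $u$ to the $k$ chosen ones. This calls for a second data structure, holding a distance matrix for every $k+1$ pieces. There are too many such matrices to spend linear time on each, so they are computed by a top-down recursion through a hierarchy of divisions.

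We ask the same oracle about the start of the path as well. Then only sets of $k$ pieces occur, and each matrix can be computed directly from $G$. Both the second structure and its construction disappear. A query becomes a single shortest path computation, and one argument that cuts a path at boundary vertices replaces the inductive arguments about cones in~\cite{CMT}. The factor $\sqrt{kr}$ comes from using pieces of size $\Theta(r/k)$.

\paragraph{The range of $k$.}
The bound~\eqref{eq:ours} is within~\eqref{eq:cmt} for all $k\le\log^2 n$. This covers every case in which the space bound can be addressed with $\cO(\log n)$-bit words, since for larger $k$ we have $(n/r)^k\ge k^k=n^{\omega(\log n)}$. If unit-cost access to such a memory is allowed, then for $k>\log^2 n$ our bound can exceed~\eqref{eq:cmt} by a factor of $\sqrt k/\log n$, and \emph{we do not prove~\eqref{eq:cmt} in that range}.

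The term $k\log n$ is the cost per vertex of running FR-Dijkstra on vertices spread over $k$ faces. The query algorithm of~\cite{CMT} contains the same step, but its analysis charges $\cO(\log^2 n)$ per vertex, as for a constant number of faces. We do not know how to justify that charge for large $k$. If it is granted, our proof yields~\eqref{eq:cmt} for all $k\le n/r$. Under either accounting, our query bound is a factor $\sqrt k$ below the one given by the argument of~\cite{CMT}.

\section{Preliminaries}\label{sec:prel}

The input is a plane digraph $G$ with $n$ vertices, real arc lengths and no negative cycle. A price function, computable in $\cOt(n)$ time~\cite{MW}, makes the lengths non-negative and shifts all $u$-to-$v$ paths by the same known amount. Let $M$ be one more than the sum of the resulting lengths. \emph{Any length of at least $M$ is read as $\infty$.} We discard loops and all but the shortest of parallel arcs. By adding arcs of length $M$, we then make $G$ a simple triangulation in which each edge carries an arc in both directions. The \emph{inner} vertices of a path are those other than its endpoints.

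\paragraph{Recursive decompositions.}
A \emph{decomposition tree} $\TG$ is a binary tree of subgraphs of $G$, called \emph{pieces}. Its root is $G$, each non-leaf piece is the union of its two children, and the leaves have constant size. Two pieces are \emph{unrelated} if neither is an ancestor of the other; a piece counts as its own ancestor.

The \emph{boundary} $\partial P$ consists of the vertices that $P$ shares with unrelated pieces. For a leaf we put all vertices in $\partial P$, which affects none of the bounds below. The remaining vertices of $P$ are \emph{internal}. A vertex of $\partial P$ is a boundary vertex of every descendant of $P$ that contains it.

\begin{lemma}[\cite{KMS}; see also~\cite{GMWW}]\label{lem:tree}
There are constants $c,\rho_0\ge1$ and $\gamma<1$ for which one can compute, in $\cOt(n)$ time, a decomposition tree of depth $\cO(\log n)$ with the following properties.
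\begin{enumerate}[(i)]
\item Each piece $P$ is connected, and $\partial P$ lies on $\cO(1)$ faces of $P$.
\item $\sum_{P\in\TG}(|V(P)|+|\partial P|^2)=\cOt(n)$.
\item For any $\rho\ge\rho_0$, one can find in $\cOt(n)$ time a \emph{$\rho$-division}: a set of at most $1+cn/\rho$ pieces, exactly one on each root-to-leaf path. A piece $i\ge0$ levels below a piece of the division has $\cO(\gamma^i\sqrt\rho)$ boundary vertices.
\end{enumerate}
\end{lemma}

For $i=0$, property~(iii) is the usual guarantee of a division. The decay in $i$ is the standard effect of balancing both the vertices and the boundary vertices once every three levels.

\paragraph{Monge matrices and FR-Dijkstra.}
A matrix $A$ is \emph{Monge} if $A_{ij}+A_{i'j'}\le A_{ij'}+A_{i'j}$ whenever $i<i'$ and $j<j'$. A \emph{representation} of a weighted digraph is a family of non-negative Monge matrices whose rows and columns are labelled by vertices. For $s\ne t$, the least entry labelled $(s,t)$ must be the length of the arc $(s,t)$. The \emph{width} of a representation is its total number of rows and columns. A single arc is a $1\times1$ matrix.

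\begin{theorem}[\cite{FR,MW,KMNS}]\label{thm:FR}\leavevmode
\begin{enumerate}[(a)]
\item Let $H$ be a strongly connected plane digraph with $N$ vertices and non-negative lengths, and consider $b$ vertices lying on $h$ faces. The complete digraph of their distances in $H$ has a representation of width $\cO(b(h+\log b))$ with no entry labelled $(s,s)$. It can be computed in $\cOt(h^2N+b^2)$ time.
\item Non-negative Monge matrices can be preprocessed separately, each in time nearly linear in its number of entries, so that Dijkstra's algorithm runs in $\cO(L\log L)$ time on any union of them with total width $L$.
\end{enumerate}
\end{theorem}

Part~(a) is usually quoted for constant $h$, so we spell out the count. Assign each of the $b$ vertices to one face, and let face $i$ receive $b_i$ of them. Recursive halving represents the distances within face $i$ with width $\cO(b_i\log b_i)$~\cite{FR}. Two matrices of width $\cO(b_i+b_j)$ represent the distances from face $i$ to face $j$~\cite[Section~4.4]{MW}.\footnote{To make the faces disjoint simple cycles, draw a new cycle of very long edges inside each, and attach the assigned vertices to it by edges of length zero.} Each face or pair of faces needs $\cO(1)$ runs of the multiple-source shortest paths algorithm~\cite{Klein}.

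Part~(b) is known as \emph{FR-Dijkstra}. It allows repeated labels and the deletion of any vertex set $X$ at query time. To see this, treat each row and column as a private vertex, and join it to its label by an arc of length zero unless that label is in $X$.

\section{The Tradeoff: Space vs.\ Query Time}\label{sec:tradeoff}

\subsection{Distances Inside and Outside Pieces}

For a graph $H$, a vertex set $S$ and vertices $s\neq t$, let $d_H^S(s,t)$ be the length of a shortest $s$-to-$t$ path in $H$ with no inner vertex in $S$. As in~\cite{CMT}, we turn these into ordinary distances by \emph{penalizing} $S$, that is, by adding $M$ to each arc that leaves a vertex of $S$. A path from $s$ pays $M$ for each inner vertex in $S$, and once more if $s\in S$. Since lengths of at least $M$ are read as $\infty$,
\begin{equation}\label{eq:penalty}
d_H^S(s,t)\ \text{ is the penalized $s$-to-$t$ distance, less $M$ if $s\in S$.}
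\end{equation}

\begin{definition}
For a piece $P$, let $D_P$ be the complete digraph on $\partial P$ with lengths $d_P^{\partial P}$. For a set $\cR$ of at most $k$ pieces, write
\[
U=\bigcup_{R\in\cR}V(R),\qquad B=\bigcup_{R\in\cR}\partial R,
\]
and let $D_\cR$ be the complete digraph on $B$ with lengths $d_G^U$.
\end{definition}

These are essentially the strictly internal and strictly external dense distance graphs of~\cite{CMT}.

\begin{lemma}\label{lem:rep}
A representation of $D_P$ of width $\cO(|\partial P|\log n)$ can be computed in $\cOt(|V(P)|+|\partial P|^2)$ time. A representation of $D_\cR$ of width $\cO(|B|(k+\log n))$ can be computed in $\cOt(k^2n+|B|^2)$ time.
\end{lemma}

\begin{proof}
For $D_P$, penalize $\partial P$ in $P$ and apply Theorem~\ref{thm:FR}(a). All entries are at least $M$. Subtracting $M$ leaves the matrices non-negative and Monge, and gives the right lengths by~\eqref{eq:penalty}.

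For $D_\cR$, we first bring $B$ onto at most $k$ faces by a standard incision. The pieces are connected, so their union has a spanning forest with at most $k$ trees. Repeatedly delete from it vertices outside $B$ of degree at most one, and call the result $F$. The average degree in a forest is below two, so $\sum_{t\in B}\deg_F(t)\le2|B|$.

Cut $G$ open along $F$. This doubles each edge of $F$, splits each vertex $w$ of $F$ into $\max\{1,\deg_F(w)\}$ copies, and puts all copies from one tree on a common face. The result is a strongly connected plane digraph with $\cO(n)$ vertices, in which $B$ has $\cO(|B|)$ copies on at most $k$ faces. Only vertices of $U$ were split, so every path with no inner vertex in $U$ survives, and every path of the new graph projects to a walk of the same length in $G$. Now proceed as for $D_P$: penalize $U$ (all copies included), apply Theorem~\ref{thm:FR}(a) to the copies of $B$, and subtract $M$. Finally, label each copy by its original vertex.
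\end{proof}

\subsection{The Oracle}

Fix a failure-free oracle with size $\sigma(n)$, construction time $\tau(n)$ and query time $\mu(n)$. As usual, $\sigma(n)$ and $\tau(n)$ are $\Omega(n)$.

If $r\le k/3$, there are at most $(en/k)^k\le(n/r)^k$ possible sets $X$. We store an oracle for $G$ with $X$ penalized for each of them, and answer in $\cO(k\log n+\mu(n))$ time. From now on let $r>k/3$, and put
\[
\rho=Cr/k,\qquad\text{where } C=\max\{3\rho_0,\,4ec\}.
\]

\paragraph{Preprocessing.}
Compute $\TG$ and a $\rho$-division. For each vertex $z$, fix a leaf $P_z$ that contains it. Store
\begin{enumerate}
\item for each piece $P\in\TG$, the graph $D_P$;
\item for each set $\cR$ of at most $k$ pieces of the division, the set $U$, the graph $D_\cR$, and a failure-free oracle for $G$ with $U$ penalized.
\end{enumerate}
The graphs are represented as in Lemma~\ref{lem:rep} and preprocessed for FR-Dijkstra. The sets $\cR$ are kept as sorted lists in a trie. By~\eqref{eq:penalty}, the oracle of $\cR$ yields any value of $d_G^U$ in $\cO(\mu(n))$ time.

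\paragraph{Query.}
We may assume that $u\ne v$ and $u,v\notin X$. Call a piece \emph{marked} if it is an ancestor of $P_z$ for some $z\in X\cup\{u,v\}$.
\begin{enumerate}
\item Let $\cR$ consist of the pieces of the division that are ancestors of some $P_x$ with $x\in X$. Thus $X\subseteq U$.
\item Starting from $\cR$, replace marked non-leaf pieces by their two children until none is left. Call the resulting set $\cP$.
\item Let $\cD$ be the union of $D_\cR$, the graphs $D_P$ for $P\in\cP$, and the arcs $(u,v)$, $(u,t)$ and $(t,v)$ for all $t\in B$. These extra arcs get their lengths $d_G^U$ from the oracle of $\cR$; loops are omitted.
\item Run FR-Dijkstra and return the $u$-to-$v$ distance in $\cD\setminus X$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Suppose that weighted planar digraphs with $n$ vertices admit a distance oracle with size $\sigma(n)$, construction time $\tau(n)$ and query time $\mu(n)$. Let $r\in[1,n]$ and $1\le k\le n/r$ be integers. In $\cOt(\frac{n^k}{r^k}\tau(n))$ time one can build a structure of size $\cOt(\frac{n^k}{r^k}\sigma(n))$ that, given $u$, $v$ and a set $X$ of at most $k$ vertices, returns the $u$-to-$v$ distance in $G\setminus X$ in time
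\[
\cO\big(\sqrt{kr}\,(\log^2 n+\mu(n)+k\log n)\big).
\]
For $k\le\log^2n$, this time is $\cO(k\sqrt r\,(\log^2n+\mu(n)))$.
\end{theorem}

\begin{proof}
\emph{Query correctness.}
A piece $P\in\cP$ is either a leaf or unmarked. A leaf has no internal vertices. An unmarked piece is unrelated to $P_z$ for each $z\in X\cup\{u,v\}$, so it can contain $z$ only as a boundary vertex. Hence
\begin{equation}\label{eq:clean}
\text{no vertex of $X\cup\{u,v\}$ is internal to a piece of $\cP$.}
\end{equation}

Each finite arc of $\cD$ stands for a path whose inner vertices are internal to a piece of $\cP$ or lie outside $U$. By~\eqref{eq:clean} and $X\subseteq U$, none of these vertices has failed. Every finite path in $\cD\setminus X$ therefore expands to a walk of the same length in $G\setminus X$, and the answer is never too small.

For the converse, let $K=\{u,v\}\cup\bigcup_{P\in\cP}\partial P$, so that $B\subseteq K\subseteq U\cup\{u,v\}$. Take a simple shortest $u$-to-$v$ path in $G\setminus X$ and cut it at every vertex of $K$. Let $\pi$ be one of the resulting subpaths, from $s$ to $t$. It suffices to find an arc $(s,t)$ in $\cD$ that is no longer than $\pi$. Note that $\cP$, together with the pieces of the division outside $\cR$, covers $G$ by pairwise unrelated pieces.
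\begin{itemize}
\item Suppose that $\pi$ uses an edge of some $P\in\cP$. An internal vertex of $P$ lies in no other piece of the cover. So all its edges are in $P$ and, by~\eqref{eq:clean}, it is not in $K$. Following $\pi$ from that edge in either direction, we thus stay in $P$ until we meet $\partial P$, and there $\pi$ ends. The required arc is in $D_P$.
\item Otherwise, every edge of $\pi$ lies in a piece of the division outside $\cR$. Any vertex of $\pi$ in $U$ is then shared by such a piece and a piece of $\cR$, so it is in $B\subseteq K$. Hence $\pi$ has no inner vertex in $U$, and $s\in B\cup\{u\}$ and $t\in B\cup\{v\}$. The required arc is in $D_\cR$ or is one of the extra arcs.
\end{itemize}

\emph{Query time.}
Marking, looking up $\cR$ and forming $\cP$ take $\cO(k\log n)$ time. For each $i\ge0$, at most $k+2$ marked pieces lie $i$ levels below the division, so at most $2(k+2)$ pieces of $\cP$ lie on any such level. By Lemma~\ref{lem:tree}(iii),
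\[
|B|+\sum_{P\in\cP}|\partial P|=\cO\Big(k\sum_{i\ge0}\gamma^i\sqrt\rho\Big)=\cO(\sqrt{kr}).
\]
Step~3 thus makes $\cO(\sqrt{kr})$ oracle calls. By Lemma~\ref{lem:rep}, the representation of $\cD$ has width $\cO(\sqrt{kr}\,(k+\log n))$, and step~4 costs $\cO(\log n)$ times this.

\emph{Space and preprocessing time.}
The graphs $D_P$ take $\cOt(n)$ time and space in total, by Lemmas~\ref{lem:tree}(ii) and~\ref{lem:rep}. Since $|B|^2=\cO(kr)=\cO(n)$, each set $\cR$ costs one failure-free oracle on $n$ vertices and a further $\cOt(k^2n)$ time and space.

It remains to count the sets. Put $m=n/r$. The division has $N\le1+km/(4e)$ pieces, so the number of sets is at most
\[
\binom{N+k}{k}\le\Big(\frac{e(N+k)}{k}\Big)^k\le\Big(2e+\frac m4\Big)^k=\cO\big(2^{-k}m^k\big).
\]
The last step is immediate for $m\ge8e$, and otherwise $k\le m=\cO(1)$. The factor $2^{-k}$ absorbs $k^2$, which gives both bounds.
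\end{proof}

\begin{remark}
One call to the failure-free oracle is enough. Store Klein's structure~\cite{Klein} for each of the at most $k$ faces in the proof of Lemma~\ref{lem:rep}; compare its use outside a single piece in~\cite{BCGMW}. This takes $\cO(kn\log n)$ time and space per set $\cR$, and reports a distance to or from any copy of a vertex of $B$ in $\cO(\log n)$ time. It supplies the arcs $(u,t)$ when $u\notin U$. When $u\in U$, the proof uses these arcs only if $u\in B$, and then they are already in $D_\cR$. The same holds for $v$. Only the arc $(u,v)$ needs the oracle, so the query time becomes $\cO(\mu(n)+\sqrt{kr}\,(k+\log n)\log n)$.
\end{remark}

Long and Pettie~\cite{LP} give oracles with $\tau(n)=n^{3/2+o(1)}$ and with $(\sigma(n),\mu(n))$ equal to either $(n^{1+o(1)},\log^{2+o(1)}n)$ or $(n\log^{2+o(1)}n,\,n^{o(1)})$. Substituting them recovers the concrete tradeoffs of~\cite{CMT}.

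\begin{corollary}
For $k\le\min\{n/r,\log^2n\}$, an exact oracle for $k$ vertex failures can be built in $(n/r)^k\,n^{3/2+o(1)}$ time with either
\begin{enumerate}[(a)]
\item size $(n/r)^k\,n^{1+o(1)}$ and query time $k\sqrt r\log^{2+o(1)}n$, or
\item size $\cOt((n/r)^k\,n)$ and query time $k\sqrt r\,n^{o(1)}$.
\end{enumerate}
\end{corollary}

For constant $k$ and $q=\sqrt r$, part~(a) gives size $n^{k+1+o(1)}/q^{2k}$ and query time $\cOt(q)$. With the algorithm of~\cite{MP}, the construction time drops to $(n/r)^k\,n^{1+o(1)}$.

\section{Final Remarks}

The term $k\log n$ in Theorem~\ref{thm:main} arises only because Theorem~\ref{thm:FR}(a) treats every pair of faces separately. Can the distances among $b$ vertices of a planar digraph be preprocessed so that Dijkstra's algorithm spends $\cO(b\log^2 n)$ time on them, however many faces they occupy? With preprocessing time $2^{\cO(h)}\cdot\cOt(n+b^2)$ for $h$ faces, and a larger constant $C$, this would remove the term for all $k$.

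\end{document}
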